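\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ov}{\overline}

\title{\bf Gabow's exchange conjecture for matroids of branch-width three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Two bases of a matroid can always trade one element for another and remain bases. It is much less clear whether such trades can be repeated, with no element used twice, until the two bases have changed places.

\begin{definition} Let $A,B$ be bases of a matroid. A {\em serial exchange} of $A$ and $B$ consists of orderings $a_1,\dots,a_s$ of $A-B$ and $b_1,\dots,b_s$ of $B-A$ such that, for every $i$, the sets
\[
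(A-\{a_1,\dots,a_i\})\cup\{b_1,\dots,b_i\}\quad\text{and}\quad (B-\{b_1,\dots,b_i\})\cup\{a_1,\dots,a_i\}
\]
are bases.
\end{definition}

The following problem goes back to Gabow~\cite{Ga} in 1976 (see also Cordovil and Moreira~\cite{CM}).
\begin{itemize}
\item{{\bf [G] Conjecture of Gabow:} Any two bases of a matroid have a serial exchange.}
\end{itemize}
The conjecture is immediate for strongly base orderable matroids. It has been proved for graphic matroids~\cite{KUM,CM}, sparse paving matroids~\cite{Bo}, split matroids~\cite{BS}, spikes~\cite{BMS1}, regular matroids~\cite{BMS2} and matroids of rank at most five~\cite{Ko}. Two of its consequences, equitability and weighted equitability, are now known for all matroids~\cite{ALRV,BLRT}, but [G] itself is open (see~\cite{BZ} for a recent account).

A closely related conjecture of White~\cite{Wh} predicted that symmetric exchanges generate the toric ideal of a matroid. Larson~\cite{La} recently disproved it with a binary matroid of rank nine, and remarked that his example and similar constructions do not seem to contradict [G]. His matroid is assembled from pairs of elements along $3$-separations, so that it has branch-width three. We show that no matroid of this kind is a counterexample to [G].

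\begin{theorem}\label{thm:main} Any two bases of a matroid of branch-width at most three have a serial exchange.
\end{theorem}

No representability is assumed and the rank is arbitrary. We do not prove [G] for matroids of larger branch-width. For these our method gives a restriction on a minimal counterexample, Theorem~\ref{thm:reduction}, from which Theorem~\ref{thm:main} is deduced.

The closest earlier work is that of B\'erczi, M\'atrav\"olgyi and Schwarcz~\cite{BMS1,BMS2}. Extending the treatment of graphs by Farber, Richter and Shank~\cite{FRS}, they remove tight sets, triangles and triads from an exchange problem by passing to minors. A matroid of branch-width three may have none of these. We deal with this by studying exchanges on one side of a $3$-separation against all possible positions of the other side. We isolate a property of such a side which survives when two sides are merged, and which is strong enough for the side to play the role of two elements of a triangle in the known reduction.

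\section{A geometry of separations}\label{sec:geometry}

Our terminology follows~\cite{Ox}. Let $M$ be a matroid on a finite set $E$ with rank function $r$. We abbreviate $X\cup\{e\}$ and $X-\{e\}$ to $X+e$ and $X-e$, and we let
\[
\lambda(X)=r(X)+r(E-X)-r(E).
\]

\begin{definition} The matroid $M$ has {\em branch-width at most three} if $|E|\leq 1$ or there is a tree with set of leaves $E$ and internal vertices of degree three, each of whose edges divides the leaves into sets $X$ and $E-X$ with $\lambda(X)\leq 2$.
\end{definition}

The function $\lambda$ is unchanged by duality and does not increase under deletion or contraction. Hence this class of matroids is closed under duals and minors.

\smallskip
{\bf Example.} The matroid of~\cite[Example 1.4]{La} has $18$ elements, divided into three blocks of three pairs each. A block has rank $4$ and its complement has rank at most $7$. The union of two pairs of a block has rank $3$ and its complement has rank at most $8$. Thus $\lambda\leq 2$ on all these sets and the branch-width is at most three.
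\smallskip

\begin{definition} A matroid is {\em critical} if it violates {\rm [G]} and all its proper minors satisfy {\rm [G]}.
\end{definition}

Taking complements shows that [G] holds for a matroid exactly when it holds for its dual, so the dual of a critical matroid is critical.

From now on $M$ is a critical matroid of rank $n$ and $A,B$ are bases with no serial exchange. We have $E=A\sqcup B$, since otherwise we could contract $A\cap B$ and delete $E-(A\cup B)$. Clearly $n\geq 2$. A {\em swap} replaces one element of a set by an element outside it. In these terms, a serial exchange is a sequence of swaps leading from $A$ to $B$ in which each element of $E$ moves exactly once, and all of whose terms are bases whose complements are bases.

The next lemma is the standard reduction along tight sets (see~\cite{BMS2}).

\begin{lemma}\label{lem:tight} If $\emptyset\neq X\subsetneq E$ then $|X|<2r(X)$.
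\end{lemma}
\begin{proof} The sets $A\cap X$ and $B\cap X$ are independent, so $|X|\leq 2r(X)$. If equality holds they are bases of $M|X$, while $A-X$ and $B-X$ are bases of $M/X$. A serial exchange in $M|X$ followed by one in $M/X$ is then a serial exchange of $A$ and $B$.
\end{proof}

\begin{definition} A {\em petal} is a nonempty proper subset $X\subset E$ of even size with $\lambda(X)\leq 2$.
\end{definition}

The complement of a petal is a petal. If $X$ is a petal of size $2m$, Lemma~\ref{lem:tight} and the bound $\lambda(X)\leq 2$ force
\begin{equation}\label{eq:rank}
r(X)=m+1,\qquad r(E-X)=n-m+1,\qquad \lambda(X)=2.
\end{equation}
A set $I\subset X$ is the intersection of $X$ with a basis if and only if $I$ is independent and $I\cup(E-X)$ spans $M$. Such a set has $m-1$, $m$ or $m+1$ elements, and we call it a {\em short}, {\em balanced} or {\em long} subset of $X$ accordingly. These three words are reserved for intersections with bases. The long subsets are the bases of $M|X$ and the short ones are the bases of $M/(E-X)$. This gives the following fact, which we will often use without comment.

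\begin{lemma}\label{lem:replace} Let $X$ be a petal, $I\subset X$ and $J\subset E-X$. If $I$ is long (resp.\ short), then $I\cup J$ is a basis if and only if $J$ is short (resp.\ long). In particular, if a basis meets $X$ in a long (resp.\ short) set, this set can be replaced by any other long (resp.\ short) subset of $X$.\qed
\end{lemma}

Now suppose that $E$ is the disjoint union of three petals $X_0,X_1,X_2$, with $|X_i|=2m_i$. This is a flower in the sense of Oxley, Semple and Whittle~\cite{OSW}, from whom we borrow the word petal. Below, $\{i,j,k\}=\{0,1,2\}$ and $L_i$, $S_i$ denote a long and a short subset of $X_i$. By~\eqref{eq:rank} we have $r(X_i\cup X_j)=m_i+m_j+1$. Note that $L_i\cup S_j$ is a balanced subset of $X_i\cup X_j$.

\begin{definition} A balanced set $I\subset X_i$ {\em points at} $X_j$, written $I\to j$, if $r(I\cup X_j)\leq m_i+m_j$. It is {\em central} if it points at both $X_j$ and $X_k$, and {\em free} if it points at neither.
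\end{definition}

If $I\not\to j$ then $I$ is independent in $M/X_j$ and $I\cup X_j$ spans $X_i$. Moreover,
\begin{equation}\label{eq:point}
I\cup L_j\cup S_k\text{ is a basis}\iff I\not\to j.
\end{equation}

\begin{lemma}\label{lem:geometry} Let $I_i\subset X_i$, $I_j\subset X_j$ and $I_k\subset X_k$ be balanced.
\begin{enumerate}
\item{If $I_i\to j$, then $I_i\cup I_j\cup I_k$ is a basis if and only if $I_j\not\to i$ and $I_k\not\to j$.}
\item{If $I_i$ is central, then every balanced subset of $X_j$ or of $X_k$ is central or free.}
\item{If $I_j$ is free, then $I_i\cup I_j$ is a balanced subset of $X_i\cup X_j$.}
\end{enumerate}
\end{lemma}
\begin{proof} (1) If $I_j\to i$, submodularity gives
\[
r(I_i\cup I_j)\leq r(I_i\cup X_j)+r(X_i\cup I_j)-r(X_i\cup X_j)\leq m_i+m_j-1,
\]
so the union is dependent. If $I_k\to j$ then
\[
r(I_i\cup X_j\cup I_k)\leq r(I_i\cup X_j)+r(X_j\cup I_k)-r(X_j)\leq n-1,
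\]
so the union does not span. Suppose that neither holds. Then $I_i\cup I_j$ is independent of size $m_i+m_j$, so it spans $I_i\cup X_j$. Since $X_j\cup I_k$ spans $X_k$ and $I_i\cup X_j\cup X_k$ spans $M$, the union is a spanning set of size $n$.

(2) Choose a basis meeting $X_i$ in $I_i$. By~\eqref{eq:point} its intersections $K_j$, $K_k$ with the other two petals are balanced, and by (1) they are free. Applying (1) first with $I_i\to j$ and then with $I_i\to k$ we obtain
\[
I_j\not\to i\iff I_i\cup I_j\cup K_k\text{ is a basis}\iff I_j\not\to k.
\]
The argument for $X_k$ is the same.

(3) The set $I_i\cup I_j$ is independent because $I_j\not\to i$. Together with $X_k$ it spans $X_j$, because $I_j\not\to k$, and therefore it spans $M$.
\end{proof}

\section{Games on petals}\label{sec:games}

Let $X$ be a petal. We write $A_X=A\cap X$, $B_X=B\cap X$ and $\ov I=X-I$ for $I\subset X$. We call $I$ a {\em long state} if $I$ is long and $\ov I$ is short, a {\em short state} if $\ov I$ is a long state, and a {\em balanced state} if both $I$ and $\ov I$ are balanced. The set $A_X$ is a state of one of these three kinds.

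\begin{definition} A {\em test} for $X$ is a pair $\tau=(J,J')$ of subsets of $E-X$, not necessarily disjoint. A set $I\subset X$ {\em passes} $\tau$ if $I\cup J$ and $\ov I\cup J'$ are bases. We put $\tau^t=(J',J)$. The test is {\em balanced} if $J$ and $J'$ are balanced subsets of $E-X$. It is {\em symmetric} if, for every $I\subset X$, the set $I\cup J$ is a basis exactly when $I\cup J'$ is.
\end{definition}

\begin{definition} A {\em route} on $X$ is a sequence of subsets $A_X=I_0,\dots,I_N=B_X$ in which every element of $X$ moves exactly once and every step is a swap, the insertion of one element or the deletion of one element.
\begin{itemize}
\item{A route {\em follows} $\tau$ if all its steps are swaps and all its terms pass $\tau$.}
\item{A route {\em follows} $(\tau,+,\tau')$ if it consists of three nonempty stages, the first made of sets passing $\tau$, the second of long states and the third of sets passing $\tau'$. The steps within a stage are swaps, and the second stage is entered by an insertion and left by a deletion.}
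\item{Following $(\tau,-,\tau')$ is defined in the same way, with a second stage of short states, entered by a deletion and left by an insertion.}
\item{If $A_X$ is long or short, a balanced state $I$ is a {\em crossing} if it is a term of a route whose terms on one side of $I$ are long states and whose terms on the other side are short states.}
\end{itemize}
\end{definition}

In the last case the two steps adjacent to $I$ are the only ones which are not swaps. If $I_0,\dots,I_N$ is a route then so is its {\em mirror} $\ov I_N,\dots,\ov I_0$. Hence the complement of a crossing is a crossing. The mirror of a route following $(\tau,+,\tau')$ follows $(\tau'^t,-,\tau^t)$.

\begin{lemma}\label{lem:symmetric} If $A_X$ passes a symmetric test $\tau=(J,J')$, then some route follows $\tau$.
\end{lemma}
\begin{proof} The bases of the proper minor $(M/J)|X$ are the sets $I\subset X$ such that $I\cup J$ is a basis of $M$. So $I$ passes $\tau$ if and only if $I$ and $\ov I$ are bases of this minor. Take a serial exchange of $A_X$ and $B_X$ in it.
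\end{proof}

\begin{definition} Suppose that $A_X$ is balanced. We say that $X$ is
\begin{itemize}
\item{{\em flexible} if every test passed by $A_X$ is followed by a route;}
\item{{\em passable} if, whenever $A_X$ passes $\tau$ and $B_X$ passes $\tau'$, some route follows $(\tau,+,\tau')$.}
\end{itemize}
Suppose that $A_X$ is long or short. A crossing $I$ is a {\em witness} for the test $(J,J')$ if $I\cup J$ and $I\cup J'$ are bases while neither $\ov I\cup J$ nor $\ov I\cup J'$ is. We say that $X$ is
\begin{itemize}
\item{{\em crossable} if every balanced test is passed by a crossing or has a witness.}
\end{itemize}
A petal is {\em good} if it is flexible, passable or crossable.
\end{definition}

Mirrors show that $+$ can be replaced by $-$ in the definition of passable. By complementing the terms of a route we then see that none of the three properties changes when the names $A$ and $B$ are interchanged.

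\begin{lemma}\label{lem:flexible} If $X$ is flexible and $K\subset E-X$, then $A_X\cup K$ is a basis if and only if $B_X\cup K$ is.
\end{lemma}
\begin{proof} Every test passed by $A_X$ is passed by $B_X$. Apply this to $(K,B-X)$ for one implication and to $(A-X,K)$ for the other.
\end{proof}

\begin{lemma}\label{lem:pair} Every petal $X=\{x,y\}$ with two elements is good.
\end{lemma}
\begin{proof} By~\eqref{eq:rank} the set $X$ is independent and $E-X$ spans $M$, so all four subsets of $X$ are states. If $A_X=\{x\}$, the route $\{x\},X,\{y\}$ shows that $X$ is passable.

If $A_X$ is $X$ or $\emptyset$, then $\{x\}$ and $\{y\}$ are crossings. Suppose that neither passes the balanced test $(J,J')$. Since $J$ is balanced we may assume that $J+x$ is a basis. Then $J'+y$ is not a basis. Since $J'$ is balanced, $J'+x$ is a basis, and therefore $J+y$ is not. Thus $\{x\}$ is a witness.
\end{proof}

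\section{The strategy}

Theorem~\ref{thm:main} will follow from Lemma~\ref{lem:pair} and two further statements about the critical matroid $M$:
\begin{enumerate}
\item{A petal which is the disjoint union of two good petals is good. This is proved in Section~\ref{sec:moves} by interleaving routes on the two parts.}
\item{A good petal is a flat. Otherwise it could be collapsed, together with an element of its closure, to a single element of a minor, and a serial exchange in that minor would lift to $M$. This is proved in Section~\ref{sec:lift}.}
\end{enumerate}
In Section~\ref{sec:proof} we show that a tree of width three always displays a petal for which these statements contradict each other, either in $M$ or in its dual.

\section{Moves on a union of two petals}\label{sec:moves}

Throughout this section the petal $X$ is the disjoint union of good petals $X_1$ and $X_2$. We let $X_0=E-X$, $A_i=A\cap X_i$ and $B_i=B\cap X_i$. The complement $\ov I_i$ of a set $I_i\subset X_i$ is taken in $X_i$.

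A test $\tau=(J,J')$ for $X$ and a set $I_2\subset X_2$ determine a test
\[
\tau[I_2]=(J\cup I_2,\ J'\cup\ov I_2)
\]
for $X_1$, which $I_1$ passes exactly when $I_1\cup I_2$ passes $\tau$. The test $\tau[I_1]$ for $X_2$ is defined likewise. We also fix balanced tests
\[
\pi_1=(L_2\cup S_0,\ S_2\cup L_0)\quad\text{and}\quad \pi_2=(L_1\cup S_0,\ S_1\cup L_0)
\]
for $X_1$ and $X_2$. Lemma~\ref{lem:replace} and~\eqref{eq:point} give the following rules, together with those obtained by interchanging the indices $1$ and $2$.
\begin{itemize}
\item{(R1): A balanced state $I_2$ passes $\pi_2$ if and only if $I_2\not\to1$ and $\ov I_2\not\to0$.}
\item{(R2): If $I_1$ is a long state, then $I_1\cup I_2$ is a long state of $X$ if and only if $I_2$ passes $\pi_2$. If $I_1$ is a short state, then $I_1\cup I_2$ is a short state of $X$ if and only if $I_2$ passes $\pi_2^t$.}
\item{(R3): If $I_1$ is a long state and $I_2$ is a short state, then $I_1\cup I_2$ passes a balanced test $(J,J')$ if and only if $J\not\to1$ and $J'\not\to2$.}
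\end{itemize}
From Lemma~\ref{lem:geometry}(2) we also have
\begin{itemize}
\item{(R4): If $X_0$ or $X_1$ has a central subset, then $\pi_2$ is symmetric.}
\end{itemize}
Up to interchanging $1$ with $2$ and $A$ with $B$, there are three possibilities for $A_1$ and $A_2$, since they cannot both be long or both be short.

\subsection{Both $A_1$ and $A_2$ are balanced} In this case $A_0$ is balanced too.

\begin{lemma}\label{lem:wait} Suppose that $X_1$ is passable. Then $X$ is passable under either of the following hypotheses:
\begin{enumerate}
\item{Some route on $X_2$ follows $\pi_2$.}
\item{$X_2$ is passable, $A_2$ passes $\pi_2$ and $B_1$ passes $\pi_1$.}
\end{enumerate}
\end{lemma}
\begin{proof} Let $A_X$ pass $\tau$ and let $B_X$ pass $\tau'$.

(1) Take a route on $X_1$ following $(\tau[A_2],+,\tau'[B_2])$, and interrupt it during its second stage to perform the given route on $X_2$. By (R2) the result follows $(\tau,+,\tau')$.

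(2) Take a route on $X_1$ following $(\tau[A_2],+,\pi_1)$ and a route on $X_2$ following $(\pi_2,+,\tau'[B_1])$. We proceed as follows:
\begin{itemize}
\item{Perform the first two stages on $X_1$ and then the first stage on $X_2$.}
\item{Combine the deletion on $X_1$ and the insertion on $X_2$ into one swap.}
\item{Finish the route on $X_1$ and then the route on $X_2$.}
\end{itemize}
By (R2) all terms between the insertion on $X_1$ and the deletion on $X_2$ are long states of $X$. The earlier terms pass $\tau$ and the later ones pass $\tau'$.
\end{proof}

The obstructions to the second construction are the conditions
\[
\begin{array}{ll}
(\alpha_1):\ A_1\to0\text{ or }A_2\to1,\qquad & (\alpha_2):\ A_2\to0\text{ or }A_1\to2,\\[2pt]
(\beta_1):\ B_1\to0\text{ or }B_2\to1, & (\beta_2):\ B_2\to0\text{ or }B_1\to2.
\end{array}
\]

\begin{lemma}\label{lem:opposite} If $X_1$ and $X_2$ are passable and both $(\alpha_1)$ and $(\beta_1)$ hold, then $X$ is flexible.
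\end{lemma}
\begin{proof} Let $K\subset X_0$ be balanced. By $(\alpha_1)$, Lemma~\ref{lem:geometry}(1) and the fact that $A$ is a basis, $A_X\cup K$ is a basis if and only if $K\not\to1$. By $(\beta_1)$ the same holds for $B_X\cup K$. So if $A_X$ passes $\tau=(J,J')$, then $J\not\to1$, $J'\not\to1$, and $B_X$ passes $\tau$ as well.

Suppose first that $J\not\to2$. Take a route on $X_1$ following $(\tau[A_2],-,\tau[B_2])$. Let $P$ be the last term of its first stage and $Q$ the first term of its third stage. Then $A_2$ passes $\tau[P]$ and $B_2$ passes $\tau[Q]$, so there is a route on $X_2$ following $(\tau[P],+,\tau[Q])$. We proceed as follows:
\begin{itemize}
\item{Perform the first stage on $X_1$ and then the first stage on $X_2$.}
\item{Enter both second stages with one swap, perform them, and leave both with one swap.}
\item{Perform the third stage on $X_2$ and then the third stage on $X_1$.}
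\end{itemize}
During the second stages the terms pass $\tau$ by (R3), because $J\not\to2$ and $J'\not\to1$. The other terms pass $\tau$ by construction. If $J'\not\to2$ we argue in the same way with the two signs reversed.

Finally suppose that $J\to2$ and $J'\to2$. We claim that $\tau$ is symmetric. Indeed, for either choice of $K\in\{J,J'\}$, Lemma~\ref{lem:geometry}(1) and~\eqref{eq:point} show that $I_1\cup I_2\cup K$ is a basis in exactly two cases: $I_1$ is long and $I_2$ is short, or both are balanced with $I_2\not\to0$ and $I_1\not\to2$. So Lemma~\ref{lem:symmetric} provides the route.
\end{proof}

\begin{lemma}\label{lem:case1} If $A_1$ and $A_2$ are balanced, then $X$ is flexible or passable.
\end{lemma}
\begin{proof} If both parts are flexible and $A_X$ passes $\tau$, we follow $\tau[A_2]$ on $X_1$ and then $\tau[B_1]$ on $X_2$. Thus $X$ is flexible.

Suppose that one part is passable and the other is flexible, say $X_1$ and $X_2$ respectively. By Lemma~\ref{lem:flexible} and~\eqref{eq:point}, the sets $A_2$ and $B_2$ point at the same petals.
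\begin{itemize}
\item{If they are free then $A_2$ passes $\pi_2$, and $X$ is passable by Lemma~\ref{lem:wait}(1).}
\item{Otherwise both point at $X_1$ or both point at $X_0$. Let $A_X$ pass $\tau=(J,J')$. By Lemma~\ref{lem:geometry}(1), each of the sets $I_1\cup A_2\cup J$ and $I_1\cup B_2\cup J'$ is a basis exactly when $I_1$ is balanced and $I_1\not\to2$ (in the first case) or $I_1\not\to0$ (in the second). So $\tau[A_2]$ is symmetric. We follow it on $X_1$ by Lemma~\ref{lem:symmetric}, and then follow $\tau[B_1]$ on $X_2$. Thus $X$ is flexible.}
\end{itemize}

Suppose that both parts are passable. If $(\alpha_1)$ and $(\beta_2)$ both fail, then Lemma~\ref{lem:wait}(2) applies by (R1). If $(\alpha_2)$ and $(\beta_1)$ both fail, it applies with the indices interchanged. If $(\alpha_i)$ and $(\beta_i)$ hold for the same $i$, then Lemma~\ref{lem:opposite} applies. Up to interchanging $A$ and $B$, the only remaining possibility is that $(\alpha_1)$ and $(\alpha_2)$ hold while $(\beta_1)$ and $(\beta_2)$ fail.

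In that case $B_1$ and $B_2$ are free. Since $A$ is a basis, Lemma~\ref{lem:geometry}(1) shows that $A_1\to0$ excludes $A_2\to0$, and that $A_2\to1$ excludes $A_1\to2$. Hence one of $A_1,A_2$ is central and the other is free, say $A_1$ is central. Then $A_2$ passes $\pi_2$, which is symmetric by (R4). We conclude by Lemmas~\ref{lem:symmetric} and~\ref{lem:wait}(1).
\end{proof}

\subsection{$A_1$ is long and $A_2$ is short} Here both parts are crossable and $A_X$ is balanced.

\begin{lemma}\label{lem:case2} If $A_1$ is long and $A_2$ is short, then $X$ is flexible or passable.
\end{lemma}
\begin{proof} Suppose that there are crossings $I_1$ and $I_2$ passing $\pi_1$ and $\pi_2$, and choose routes through them. Let $A_X$ pass $\tau$ and let $B_X$ pass $\tau'$. We proceed as follows:
\begin{itemize}
\item{Advance both routes to the terms just before their crossings. All these terms pass $\tau$ by (R3).}
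\item{Move to $I_2$ on $X_2$, which is an insertion.}
\item{With one swap, move to $I_1$ on $X_1$ and leave $I_2$ for a long state on $X_2$.}
\item{Leave $I_1$ for a short state on $X_1$, which is a deletion, and finish both routes. All these terms pass $\tau'$ by (R3).}
\end{itemize}
The two terms between the insertion and the deletion are long states of $X$ by (R2). So $X$ is passable.

Otherwise we may assume, interchanging both the indices and the names $A,B$ if necessary, that no crossing of $X_2$ passes $\pi_2$. Let $I_2$ be a witness for $\pi_2$. By~\eqref{eq:point}, $I_2$ is free and $\ov I_2$ is central. Consequently every balanced subset of $X_0$ or $X_1$ is central or free.

Let $A_X$ pass $\tau=(J,J')$. By (R3) the sets $J$ and $J'$ are not central, so they are free, and $\tau[I_2]$ is a balanced test by Lemma~\ref{lem:geometry}(3). Let $K\subset X_1$ be balanced. By Lemma~\ref{lem:geometry}(1), $K\cup I_2\cup J$ is a basis if $K$ is central, and $K\cup\ov I_2\cup J'$ is a basis if $K$ is free. Therefore $\tau[I_2]$ has no witness, so it is passed by a crossing $I_1$.

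Advance routes through $I_1$ and $I_2$ to the terms just before these crossings. Move to $I_1\cup I_2$ with one swap, leave it with another, and finish both routes. The term $I_1\cup I_2$ passes $\tau$, and so do all other terms by (R3), since $J$ and $J'$ are free. Thus $X$ is flexible.
\end{proof}

\subsection{$A_1$ is long and $A_2$ is balanced} Here $X_1$ is crossable and $A_X$ is a long state, so $A_2$ passes $\pi_2$ by (R2). We first describe two sources of crossings.

\begin{lemma}\label{lem:crossings} The following statements hold:
\begin{enumerate}
\item{If some route on $X_2$ follows $\pi_2$, then $A_2$ and $B_2$ are free, and $I_1\cup B_2$ is a crossing of $X$ for every crossing $I_1$ of $X_1$.}
\item{If $X_2$ is passable and some crossing $I_1$ of $X_1$ passes $\pi_1$, then $X$ has a crossing which is the union of a short state of $X_1$ and a long state of $X_2$.}
\end{enumerate}
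\end{lemma}
\begin{proof} Note that $B_2$ passes $\pi_2^t$.

(1) Both $A_2$ and $B_2$ pass $\pi_2$, so they are free by (R1). By Lemma~\ref{lem:geometry}(3), $I_1\cup B_2$ is a balanced state. Perform the given route on $X_2$ and then a route through $I_1$ on $X_1$. By (R2) the terms before $I_1\cup B_2$ are long states and those after it are short states.

(2) Take a route through $I_1$ on $X_1$ and a route on $X_2$ following $(\pi_2,+,\pi_2^t)$. We proceed as follows:
\begin{itemize}
\item{Advance on $X_1$ to the term just before $I_1$, and perform the first stage on $X_2$.}
\item{With one swap, move to $I_1$ and enter the second stage on $X_2$. Perform that stage.}
\item{Leave $I_1$ for a short state of $X_1$. Call the resulting subset of $X$ the middle term.}
\item{Enter the third stage on $X_2$ and finish both routes.}
\end{itemize}
The middle term is a balanced state of the required form. By (R2) the terms before it are long states and those after it are short states.
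\end{proof}

\begin{lemma}\label{lem:case3} If $A_1$ is long and $A_2$ is balanced, then $X$ is crossable.
\end{lemma}
\begin{proof} Let $\tau=(J,J')$ be a balanced test passed by no crossing of $X$. We must find a witness. Since crossings are closed under complements, we are free to interchange $J$ and $J'$.

Whenever Lemma~\ref{lem:crossings}(1) applies, the test $\tau[B_2]$ is balanced by Lemma~\ref{lem:geometry}(3) and is passed by no crossing of $X_1$. It then has a witness $W$, which means that
\begin{equation}\label{eq:witness}
\begin{array}{l}
W\cup B_2\cup J\ \text{ and }\ W\cup A_2\cup J'\ \text{ are bases,}\\[2pt]
\ov W\cup B_2\cup J\ \text{ and }\ \ov W\cup A_2\cup J'\ \text{ are not.}
\end{array}
\end{equation}
We consider four cases.

\smallskip
{\em Case 1: $X_2$ is flexible.} Lemma~\ref{lem:crossings}(1) applies. By Lemma~\ref{lem:flexible} the sets $A_2$ and $B_2$ can replace each other in~\eqref{eq:witness}. So the crossing $W\cup B_2$ is a witness for $\tau$.

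\smallskip
{\em Case 2: one of $J,J'$ is central,} say $J$. By (R4) and Lemma~\ref{lem:symmetric}, Lemma~\ref{lem:crossings}(1) applies again. Let $K\subset X_1$ be balanced and $C\in\{A_2,B_2\}$. By Lemma~\ref{lem:geometry}, $K$ is central or free, and $K\cup C\cup J$ is a basis exactly when $K$ is free. So~\eqref{eq:witness} shows that $W$ is free and $\ov W$ is central. It follows that $J'$ is central or free, and it cannot be free because $\ov W\cup A_2\cup J'$ is not a basis. Hence $K\cup C\cup J'$ is also a basis exactly when $K$ is free, and $W\cup B_2$ is a witness for $\tau$.

\smallskip
In the last two cases we assume that $X_2$ is passable and that neither $J$ nor $J'$ is central.

\smallskip
{\em Case 3: some crossing of $X_1$ passes $\pi_1$.} Let $I$ be the crossing of $X$ given by Lemma~\ref{lem:crossings}(2). Since neither $I$ nor $\ov I$ passes $\tau$, (R3) gives
\[
(J\to2\ \text{ or }\ J'\to1)\quad\text{and}\quad(J\to1\ \text{ or }\ J'\to2).
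\]
As $J$ and $J'$ are not central, either both point only at $X_1$ or both point only at $X_2$. By~\eqref{eq:point}, $I$ is a witness in the first case and $\ov I$ is a witness in the second.

\smallskip
{\em Case 4: no crossing of $X_1$ passes $\pi_1$.} Let $I_1$ be a witness for $\pi_1$, so that $\ov I_1$ is central. Then $J$ and $J'$ are free by Lemma~\ref{lem:geometry}(2). By (R4) and Lemmas~\ref{lem:symmetric} and~\ref{lem:crossings}(1), $A_2$ is free and $I_1\cup B_2$ is a crossing of $X$. So is its complement $I=\ov I_1\cup A_2$. Both $I\cup J$ and $I\cup J'$ are bases by Lemma~\ref{lem:geometry}(1). Since neither $I$ nor $\ov I$ passes $\tau$, neither $\ov I\cup J'$ nor $\ov I\cup J$ is a basis. Thus $I$ is a witness.
\end{proof}

\section{Lifting a serial exchange from a minor}\label{sec:lift}

For a petal with two elements, the next lemma amounts to the reduction along a triangle, dual to the triad reduction of~\cite{FRS,BMS2}.

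\begin{lemma}\label{lem:flat} Every good petal is a flat of $M$.
\end{lemma}
\begin{proof} Let $X$ be a good petal of size $2m$ and suppose that $e\in\cl(X)-X$. Put $Z=X+e$ and $Y=E-Z$. The set $Z$ has $2m+1$ elements and rank $m+1$. After interchanging $A$ and $B$ if necessary, $A\cap Z$ is a basis of $M|Z$ and $H=B\cap Z$ has $m$ elements. Choose $f\in A\cap Z$ such that $H+f$ is a basis of $M|Z$.

The proper minor $N=(M/H)|(Y+f)$ has complementary bases $(A\cap Y)+f$ and $B\cap Y$. Choose a serial exchange of these. We lift its terms to $M$ by
\[
T+f\longmapsto T\cup(A\cap Z),\qquad T\longmapsto T\cup H\qquad(T\subset Y).
\]
This map sends bases of $N$ to bases of $M$ and commutes with taking complements. Every swap lifts to a swap except the one involving $f$, say from $U+f$ to $U+g$. To obtain a serial exchange of $A$ and $B$, and hence a contradiction, it suffices to join
\[
U\cup(A\cap Z)\quad\text{to}\quad(U+g)\cup H
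\]
by swaps which move each element of $Z+g$ exactly once, through bases whose complements are bases.

Let $V=Y-U$. The sets $U$ and $V-g$ are bases of $M/Z$, so they are short subsets of the petal $E-X$. The set $V$ is independent. The four possible positions of $e$ and $g$ give four tests for $X$:
\[
\begin{array}{ll}
\sigma_1=(U+e,\ V),\qquad & \sigma_2=(U+g,\ V-g+e),\\[2pt]
\sigma_+=(U,\ V+e), & \sigma_-=(U+g+e,\ V-g).
\end{array}
\]

\smallskip
{\em Case 1: $e\in A$.} Then $A_X$ is balanced and passes $\sigma_1$, while $B_X=H$ passes $\sigma_2$. If some route follows $\sigma_1$, we perform it, swap $e$ for $g$, and are done. This is possible if $X$ is flexible.

It is also possible if $V+e$ is dependent. Indeed, $e$ is not a loop, so in that case there is $h\in V$ with $\cl(V-h+e)=\cl(V)$, and $V-h$ is a basis of $M/Z$. For $I\subset X$, each of $I\cup V$ and $I\cup(U+e)$ is then a basis exactly when $I+e$ is a basis of $M|Z$. So $\sigma_1$ is symmetric and Lemma~\ref{lem:symmetric} applies.

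We may therefore assume that $X$ is passable and that $V+e$ is independent, hence long. Then every long state passes $\sigma_+$. Take a route following $(\sigma_1,+,\sigma_2)$. Combining its insertion with the removal of $e$, and its deletion with the addition of $g$, gives the required swaps.

\smallskip
{\em Case 2: $e\in B$.} Then $A_X$ is a long state passing $\sigma_+$ and $B_X$ is a short state passing $\sigma_-$. So $V+e$ and $U+g+e$ are long, all long states pass $\sigma_+$, and all short states pass $\sigma_-$. The test $\sigma_2$ is balanced, since each of its entries lies between a short set and a long set.

We claim that $\sigma_2$ has no witness. Let $K\subset X$ be balanced and suppose that $K\cup(V-g+e)$ is not a basis. Then $e\in\cl(K)$. Hence $K\cup(U+g)$ spans the long set $U+g+e$, and with it all of $E-X$. Since $K\cup(E-X)$ spans $M$, the set $K\cup(U+g)$ is a basis. This proves the claim.

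As $X$ is crossable, some crossing passes $\sigma_2$. A route through it has two deletions. Combining the first with the addition of $g$ and the second with the addition of $e$ gives the required swaps.
\end{proof}

\section{A proof of Gabow's conjecture in branch-width three}\label{sec:proof}

We can now state the restriction that our lemmas place on a minimal counterexample of any branch-width.

\begin{definition} A proper subset $X$ of the ground set of a matroid is {\em paired} if $|X|=2$, or if $\lambda(X)\leq2$ and $X$ is the disjoint union of two paired sets.
\end{definition}

\begin{theorem}\label{thm:reduction} In a critical matroid $M$, every paired set is a flat of both $M$ and $M^*$.
\end{theorem}
\begin{proof} A paired set is a petal. It is good by induction on its size, using Lemma~\ref{lem:pair} to start and Lemmas~\ref{lem:case1},~\ref{lem:case2} and~\ref{lem:case3} for the inductive step. By Lemma~\ref{lem:flat} it is a flat of $M$. The dual $M^*$ is critical and has the same paired sets.
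\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] If the theorem fails, there is a critical matroid $M$ of branch-width at most three. Choose a tree as in the definition of branch-width and root it at a leaf $u$. To every other vertex attach the set of leaves at or below it. All these sets have $\lambda\leq2$, and each one with more than one element is the disjoint union of the sets of its two children.

The set $E-u$ has odd size $2n-1\geq3$. Let $Z$ be minimal among the attached sets of odd size at least three. One child of $Z$ has odd size, so it is a singleton $\{e\}$. Call the other child $X$. By minimality, every attached set of even size contained in $X$ splits into two singletons or into two sets of even size. Hence $X$ is paired.

By Theorem~\ref{thm:reduction}, $e$ is outside the closure of $X$ in both $M$ and $M^*$. Equivalently,
\[
r(Z)=r(X)+1\quad\text{and}\quad r(E-Z)=r(E-X).
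\]
Together with~\eqref{eq:rank} this gives $\lambda(Z)=\lambda(X)+1=3$, a contradiction.
\end{proof}

White~\cite{Wh} stated his exchange conjecture both for ordered sequences of bases and for multisets of bases. By Larson's example both versions can fail in branch-width three. Theorem~\ref{thm:main} shows that, for each matroid in this class, they hold or fail together.

\begin{corollary} In a matroid of branch-width at most three, every permutation of a sequence of bases can be achieved by symmetric exchanges.
\end{corollary}
\begin{proof} A serial exchange transposes two terms of the sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALRV} H. Akrami, S. Liu, R. Raj and L. A. V\'egh, {\em Matroids are equitable}, arXiv:2507.12100.

\bibitem{BZ} Y. Bai and S. Zhang, {\em Exchange distance of basis sequences in split matroids}, arXiv:2612.05473.

\bibitem{BLRT} K. B\'erczi, S. Liu, V. Reis and J. Tarnawski, {\em Weighted equitability and matroid-constrained discrepancy}, arXiv:2608.13983.

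\bibitem{BMS1} K. B\'erczi, B. M\'atrav\"olgyi and T. Schwarcz, {\em Weighted exchange distance of basis pairs}, Discrete Appl. Math. 349 (2024).

\bibitem{BMS2} K. B\'erczi, B. M\'atrav\"olgyi and T. Schwarcz, {\em Reconfiguration of basis pairs in regular matroids}, Proceedings of the 56th ACM Symposium on Theory of Computing, 2024.

\bibitem{BS} K. B\'erczi and T. Schwarcz, {\em Exchange distance of basis pairs in split matroids}, SIAM J. Discrete Math. 38 (2024).

\bibitem{Bo} J. E. Bonin, {\em Basis-exchange properties of sparse paving matroids}, Adv. in Appl. Math. 50 (2013).

\bibitem{CM} R. Cordovil and M. L. Moreira, {\em Bases-cobases graphs and polytopes of matroids}, Combinatorica 13 (1993).

\bibitem{FRS} M. Farber, B. Richter and H. Shank, {\em Edge-disjoint spanning trees: a connectedness theorem}, J. Graph Theory 9 (1985).

\bibitem{Ga} H. Gabow, {\em Decomposing symmetric exchanges in matroid bases}, Math. Programming 10 (1976).

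\bibitem{KUM} Y. Kajitani, S. Ueno and H. Miyano, {\em Ordering of the elements of a matroid such that its consecutive $w$ elements are independent}, Discrete Math. 72 (1988).

\bibitem{Ko} D. Kotlar, {\em On circuits and serial symmetric basis-exchange in matroids}, SIAM J. Discrete Math. 27 (2013).

\bibitem{La} M. Larson, {\em Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem{Ox} J. Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{OSW} J. Oxley, C. Semple and G. Whittle, {\em The structure of the $3$-separations of $3$-connected matroids}, J. Combin. Theory Ser. B 92 (2004).

\bibitem{Wh} N. L. White, {\em A unique exchange property for bases}, Linear Algebra Appl. 31 (1980).

\end{thebibliography}

\end{document}
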